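\documentclass[journal,draftclsnofoot,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\kp}{k_+}
\newcommand{\km}{k_-}
\newcommand{\eqdef}{\triangleq}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{A Short Proof of the Intersection Theorem for Limited-Magnitude Error Balls}
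\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In DNA storage a word is recovered from many noisy reads, and the number of reads
needed is governed by the intersections of error balls. For limited-magnitude errors,
Wei and Schwartz proved that the radius-$t$ balls around the words of a length-$n$
code have pairwise intersections of size $O(n^{t-\delta})$ exactly when the code
corrects $\delta-1$ errors. We give a short proof that works directly from the
definition of error correction. It uses no distance function, no extremal pair of
words, and no separate treatment of one-sided errors. We then recover their explicit
bounds in terms of the minimum distance, with a smaller upper bound for two-sided
errors.
\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} Levenshtein's \emph{sequence-reconstruction problem}
\cite{Lev01}, a receiver holds several distinct noisy copies of one codeword and has to
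identify it. The model suits DNA storage, where a stored strand is read many times.
The possible copies of a codeword form its \emph{error ball}, and $N+1$ copies always
suffice precisely when no two such balls share more than $N$ points.

The largest intersection has therefore been studied channel by channel. Substitutions
were treated in \cite{Lev01}, insertions in \cite{SalGabSchDol17}, and deletions in
\cite{GabYaa18,PhaGoyKia21}. Intersections of more than two Hamming balls, which govern
list reconstruction, are the subject of \cite{YaaBru19,JunLaiLeh21,JunLaiLehPad26}.

Here we consider \emph{limited-magnitude errors}, which raise an entry of an integer
vector by at most $\kp$ or lower it by at most $\km$. Cassuto \emph{et al.}
\cite{CasSchBohBru10} used such errors to model flash memories, and described error
correction for $\km=0$ by a distance function. Wei and Schwartz \cite{WeiSch22} studied
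reconstruction in this channel. Their main result \cite[Theorems~8 and~12]{WeiSch22}
states that, for fixed parameters, the maximum intersection of radius-$t$ balls around
codewords is $O(n^{t-\delta})$ if and only if the code corrects $\delta-1$
errors.\footnote{Statement numbers for \cite{WeiSch22} refer to the arXiv version of
August 2021.} Their proof, the only earlier one we know, has two parts. For $\km=0$ it
combines the distance of \cite{CasSchBohBru10} with an enumeration and two monotonicity
arguments. For $\km>0$ it introduces a new distance, shows that this distance
characterizes error correction, passes to an extremal pair of centers, and estimates a
fivefold sum over five classes of positions.

We prove the theorem for all $\kp\geq\km\geq0$ at once, without any of these steps. In a
position where two centers agree, an error counts against both, so it can be inserted
or removed for both simultaneously. Inserting errors turns one common point of two small
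balls into many common points of two large balls. Removing errors shows that, if the
small balls are disjoint, every common point of the large balls spends $\delta$ of its
errors, relative to one of the centers, on a fixed set of fewer than $2\delta$
positions. These two observations give the lower and the upper bound.

The idea of separating the positions where the centers agree from those where they
differ is not new. It underlies Levenshtein's formula for Hamming balls
\cite[Corollary~1]{Lev01}, and it is used in \cite{WeiSch22} and \cite{JunLaiLeh21}.
The least radius at which several Hamming balls have a common point appears in the
asymptotic analysis of \cite{JunLaiLehPad26}. Our contribution is to argue from the
disjointness of the small balls alone, so that this radius is never computed and the
positions where the centers differ are never classified.

After fixing notation in Section~\ref{sec:prelim}, we give the whole proof in
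Section~\ref{sec:main}. Section~\ref{sec:distance}, on which the proof does not depend,
derives the remaining intersection bounds of \cite{WeiSch22}. No earlier result is
assumed in either section.

\section{Preliminaries}\label{sec:prelim}

We follow the notation of \cite{WeiSch22}. The parameters are integers $n\geq t\geq1$
and $\kp\geq\km\geq0$, and we put $k\eqdef\kp+\km$. We assume $k\geq1$, since for $k=0$
there are no errors and the theorem is trivial. We write $[a,b]$ for the set of integers
from $a$ to $b$, $\vx[i]$ for the $i$-th entry of $\vx$, and $\wt$ for Hamming weight.

An \emph{error vector} is a vector with entries in $[-\km,\kp]$. The number of error
vectors of length $m$ and weight at most $r$ is
\[
V(m,r)\eqdef\sum_{i=0}^{r}\binom{m}{i}k^i ,
\]
and we set $V(m,r)\eqdef0$ for $m<0$. This function is non-decreasing in $m$, and it is
$\Theta(m^r)$ for fixed $k$ and $r$.

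The \emph{error ball} of radius $r$ around $\vx\in\Z^n$ is
\[
\cB_r(\vx)\eqdef\{\vz\in\Z^n \mid \vz-\vx\in[-\km,\kp]^n,\ \wt(\vz-\vx)\leq r\}.
\]
A code $\cC\subseteq\Z^n$ \emph{corrects $r$ errors} if the radius-$r$ balls around its
words are pairwise disjoint. Suppressing $\kp$ and $\km$, we write
\[
N(\vx,\vy;t)\eqdef|\cB_t(\vx)\cap\cB_t(\vy)|,\qquad
N(\cC;t)\eqdef\max_{\substack{\vx,\vy\in\cC\\ \vx\neq\vy}}N(\vx,\vy;t),
\]
where the maximum is $0$ if $|\cC|\leq1$.

\section{Ball Intersections and Error Correction}\label{sec:main}

We begin with two centers whose small balls meet.

\begin{lemma}\label{lm:lower}
Let $0\leq r\leq t$ and $\vx,\vy\in\Z^n$. If $\cB_r(\vx)\cap\cB_r(\vy)\neq\varnothing$,
then
\[
N(\vx,\vy;t)\geq V(n-2r,t-r).
\]
\end{lemma}

\begin{IEEEproof}
Take $\vz\in\cB_r(\vx)\cap\cB_r(\vy)$. It differs from each center in at most $r$
positions, so $\vx$, $\vy$ and $\vz$ all agree in at least $n-2r$ positions. Adding to
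$\vz$ any error vector of weight at most $t-r$ supported on these positions gives a
point of $\cB_t(\vx)\cap\cB_t(\vy)$. There are at least $V(n-2r,t-r)$ such vectors.
\end{IEEEproof}

Next we take two centers whose small balls are disjoint.

\begin{lemma}\label{lm:upper}
Let $1\leq\delta\leq t$ and $\vx,\vy\in\Z^n$. If
$\cB_{\delta-1}(\vx)\cap\cB_{\delta-1}(\vy)=\varnothing$, then
\[
N(\vx,\vy;t)\leq k^{2\delta-1}\,V(n-\delta,t-\delta).
\]
\end{lemma}

\begin{IEEEproof}
We may assume that $I\eqdef\cB_t(\vx)\cap\cB_t(\vy)$ is non-empty. Let $S$ be the set of
positions where $\vx$ and $\vy$ differ, and fix $T\subseteq S$ with
$|T|=\min\{|S|,2\delta-1\}$. We claim that
\begin{equation}\label{eq:claim}
\text{every $\vz\in I$ differs from one of $\vx,\vy$ in at least $\delta$ positions of
$T$.}
\end{equation}
If $|T|=2\delta-1$, this is the pigeonhole principle, since in each position of $T$ the
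vector $\vz$ differs from at least one center. Otherwise $T=S$. If the claim failed for
$\vz$, then resetting its entries outside $S$ to the common entries of $\vx$ and $\vy$
would give a point of $\cB_{\delta-1}(\vx)\cap\cB_{\delta-1}(\vy)$, which is empty.

Now we count the points $\vz\in I$. For $i\in T$, the entry $\vz[i]$ lies in both
$\vx[i]+[-\km,\kp]$ and $\vy[i]+[-\km,\kp]$. These are different intervals of $k+1$
integers, so they share at most $k$ values. Hence the points of $I$ have at most
$k^{|T|}$ restrictions to $T$. Fix one such restriction $\vu$, and by \eqref{eq:claim}
choose $\vc\in\{\vx,\vy\}$ that differs from $\vu$ in at least $\delta$ positions of
$T$. For every $\vz\in I$ extending $\vu$, the part of $\vz-\vc$ outside $T$ is an error
vector of weight at most $t-\delta$. Therefore
\[
|I|\leq k^{|T|}\,V(n-|T|,t-\delta).
\]
Finally, $|T|\leq2\delta-1$ by construction and $|T|\geq\delta$ by \eqref{eq:claim}.
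\end{IEEEproof}

Together the two lemmas give \cite[Theorems~8 and~12]{WeiSch22}. As usual, the
asymptotic statement concerns a sequence of codes of growing length.

\begin{theorem}\label{thm:main}
Let $1\leq\delta\leq t$. For every $n\geq t$ and every code $\cC\subseteq\Z^n$,
\begin{align}
N(\cC;t)&\leq k^{2\delta-1}\,V(n-\delta,t-\delta)
 &&\text{if $\cC$ corrects $\delta-1$ errors,}\label{eq:up}\\
N(\cC;t)&\geq V(n-2\delta+2,t-\delta+1)
 &&\text{if it does not.}\label{eq:low}
\end{align}
Consequently, for fixed $\kp,\km,t,\delta$ and any codes $\cC_n\subseteq\Z^n$, we have
$N(\cC_n;t)=O(n^{t-\delta})$ if and only if $\cC_n$ corrects $\delta-1$ errors for all
sufficiently large $n$.
\end{theorem}

\begin{IEEEproof}
If $\cC$ corrects $\delta-1$ errors, then Lemma~\ref{lm:upper} applies to every pair of
distinct codewords. If it does not, then Lemma~\ref{lm:lower} applies to some such pair
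with $r=\delta-1$. The right-hand side of \eqref{eq:up} is $O(n^{t-\delta})$. That of
\eqref{eq:low} is $\Theta(n^{t-\delta+1})$, so if $N(\cC_n;t)=O(n^{t-\delta})$, then
\eqref{eq:low} holds for only finitely many $n$.
\end{IEEEproof}

\begin{remark}
The proof applies equally when $[-\km,\kp]$ is replaced by any finite set
$E\subseteq\Z$ containing $0$, with $k=|E|-1\geq1$. Indeed, two translates of $E$ by
different integers are different sets, so they share at most $k$ elements.
\end{remark}

\section{Bounds in Terms of the Minimum Distance}\label{sec:distance}

The explicit bounds of \cite{WeiSch22} are phrased in terms of the following distance.
We show here that none of them is lost in our approach.

\begin{definition}[{\cite[Definition~9]{WeiSch22}}]\label{def:distance}
Let $\vx,\vy\in\Z^n$. If $|\vx[i]-\vy[i]|>k$ for some $i$, set $d(\vx,\vy)\eqdef n+1$.
Otherwise, let
\begin{align*}
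n_1&\eqdef\bigl|\{i : 0<|\vx[i]-\vy[i]|\leq\km\}\bigr|, &
m_1&\eqdef\bigl|\{i : \km<\vx[i]-\vy[i]\leq\kp\}\bigr|,\\
n_2&\eqdef\bigl|\{i : \kp<|\vx[i]-\vy[i]|\leq k\}\bigr|, &
m_2&\eqdef\bigl|\{i : \km<\vy[i]-\vx[i]\leq\kp\}\bigr|,
\end{align*}
and set
\[
d(\vx,\vy)\eqdef n_2+\max\{m_1,m_2\}
 +\left\lceil\tfrac12\max\{n_1-|m_1-m_2|,\,0\}\right\rceil .
\]
\end{definition}

For $\km=0$ we have $n_1=n_2=0$, and $d$ is the distance of \cite{CasSchBohBru10}. The
next statement is \cite[Proposition~10]{WeiSch22}, which we prove by a direct
minimization.

\begin{proposition}\label{prop:distance}
For $0\leq r\leq n$, the balls $\cB_r(\vx)$ and $\cB_r(\vy)$ meet if and only if
$d(\vx,\vy)\leq r$.
\end{proposition}

\begin{IEEEproof}
Call a value \emph{admissible} at position $i$ if it lies in both $\vx[i]+[-\km,\kp]$
and $\vy[i]+[-\km,\kp]$. If $|\vx[i]-\vy[i]|>k$ for some $i$, that position has no
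admissible value, and the balls never meet. Otherwise every position has one, and we
minimize $\max\{\wt(\vz-\vx),\wt(\vz-\vy)\}$ over all $\vz$ with admissible entries.

A value other than $\vx[i]$ and $\vy[i]$ adds to both weights, so we may take
$\vz[i]\in\{\vx[i],\vy[i]\}$ whenever one of these is admissible. Positions with
$\vx[i]=\vy[i]$ then cost nothing. Of the two values $\vx[i]$ and $\vy[i]$, neither is
admissible in the positions counted by $n_2$, only $\vx[i]$ in those counted by $m_1$,
only $\vy[i]$ in those counted by $m_2$, and both in those counted by $n_1$. Choosing
$\vx[i]$ in $j$ positions of the last kind, we find that the minimum is
\[
n_2+\min_{0\leq j\leq n_1}\max\{m_1+j,\ m_2+n_1-j\}.
\]
It is attained by adding the $n_1$ units to the smaller of $m_1,m_2$ until the two are
level, and splitting any remainder as evenly as possible. The result is $d(\vx,\vy)$.
\end{IEEEproof}

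\begin{corollary}\label{cor:bounds}
Let $1\leq\delta\leq t$, and let $\cC\subseteq\Z^n$ have minimum distance $\delta$ with
respect to $d$. Then
\[
V(n-2\delta,t-\delta)\leq N(\cC;t)\leq
\begin{cases}
k^{\delta}\,V(n-\delta,t-\delta), & \text{if $\km=0$,}\\
k^{2\delta-1}\,V(n-\delta,t-\delta), & \text{if $\km>0$.}
\end{cases}
\]
In particular, these bounds hold for $N(\vx,\vy;t)$ whenever $d(\vx,\vy)=\delta$.
\end{corollary}

\begin{IEEEproof}
By Proposition~\ref{prop:distance}, the code corrects $\delta-1$ errors but not $\delta$
errors. The lower bound thus follows from Lemma~\ref{lm:lower} with $r=\delta$, and the
upper bound for $\km>0$ is \eqref{eq:up}.

Let $\km=0$, and let $\vx\neq\vy$ be codewords whose radius-$t$ balls meet. Then
$\max\{m_1,m_2\}=d(\vx,\vy)\geq\delta$, so by symmetry we may fix $\delta$ positions
with $\vx[i]>\vy[i]$. Every $\vz\in\cB_t(\vx)\cap\cB_t(\vy)$ satisfies
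$\vz[i]\geq\vx[i]>\vy[i]$ there. Hence $\vz-\vy$ takes one of $k$ non-zero values in
each of these positions and has weight at most $t-\delta$ elsewhere. This leaves at most
$k^\delta V(n-\delta,t-\delta)$ possibilities. (The same count is used in the decoding
argument of \cite[Theorem~19]{WeiSch22}.)
\end{IEEEproof}

\begin{remark}
The lower bound in Corollary~\ref{cor:bounds} is that of
\cite[Lemmas~6, 7 and~11]{WeiSch22}. For $\km>0$, the upper bound of
\cite[Lemma~11]{WeiSch22} is $k^{2\delta}V(n,t-\delta)$, which is at least $k$ times
ours. For $\km=0$, the upper bound of \cite[Lemmas~6 and~7]{WeiSch22} is
\[
\sum_{i=0}^{t-\delta}\binom{n-\delta}{i}k^i
\sum_{j=\delta+i-t}^{t-i}\binom{\delta}{j}(k-1)^{\delta-j}.
\]
The range of $j$ contains $[0,\delta]$, so the inner sum is $k^\delta$ and the two
bounds coincide.
\end{remark}

The case $\delta=1$ of Theorem~\ref{thm:main} is sharp, and it gives the exact value for
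the whole space, which was obtained in \cite[Theorem~5]{WeiSch22} by majority decoding.

\begin{corollary}
For all $n\geq t\geq1$, we have $N(\Z^n;t)=k\,V(n-1,t-1)$.
\end{corollary}

\begin{IEEEproof}
Every code corrects $0$ errors, so \eqref{eq:up} with $\delta=1$ gives the upper bound.
Conversely, take any of the $k$ values in $[1-\km,\kp]$, and follow it by any error
vector of length $n-1$ and weight at most $t-1$. The resulting vector lies in the
radius-$t$ balls around both $(0,0,\dots,0)$ and $(1,0,\dots,0)$.
\end{IEEEproof}

\end{document}
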